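\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Words}{\mathcal{W}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\uu}{\mathfrak{u}}

\begin{document}

\title{A flag manifold for the superspace Vandermonde}
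\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coinvariant ring $R_{n,k}$ of the Delta Conjecture is the cohomology ring of the
variety $X_{n,k}$ of spanning line configurations, and in general it fails Poincar\'e
duality. Rhoades and Wilson used a superspace Vandermonde determinant to enlarge $R_{n,k}$
to a bigraded ring $\WW_{n,k}$ which does satisfy duality, and asked for a geometric
explanation. We prove that $\WW_{n,k}$ is the cohomology ring of a closed manifold
$M_{n,k}$: the space of factorizations of the $k \times k$ matrix $-I$ into $n$ unitary
reflections. When $k = n$ this is the flag manifold. The variety $X_{n,k}$ is a homotopy
retract of $M_{n,k}$, and the Hurwitz action of the braid group induces the action of
$S_n$ on $\WW_{n,k}$. Replacing reflections by projections, we also prove that $X_{n,k}$ is
homotopy equivalent to the corresponding $\Delta$-Springer variety of Griffin, Levinson,
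and Woo.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

This paper constructs a closed manifold $M_{n,k}$ whose cohomology ring is the superspace
duality module of Rhoades and Wilson. The manifold interpolates between a torus and the flag
manifold, and it supplies the Poincar\'e duality which the space of spanning line
configurations lacks.

Write $e_d$ for the elementary symmetric polynomials in $x_1, \dots, x_n$. By a theorem of
Borel \cite{Borel}, the coinvariant ring
$R_n = \ZZ[x_1, \dots, x_n]/\langle e_1, \dots, e_n \rangle$ is the cohomology ring of the
manifold $\Fl(n)$ of complete flags in $\CC^n$. In particular $R_n$ satisfies Poincar\'e
duality. For $k \leq n$, Haglund, Rhoades, and Shimozono \cite{HRS} studied the ring
\begin{equation*}
R_{n,k} = \ZZ[x_1, \dots, x_n]/\langle x_1^k, \dots, x_n^k, e_n, e_{n-1}, \dots, e_{n-k+1} \rangle,
\end{equation*}
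whose graded character is a twist of the $t = 0$ case of the Delta Conjecture.
Pawlowski and Rhoades \cite{PR} showed that $R_{n,k}$ is the cohomology ring of the open set
$X_{n,k} \subseteq (\PP^{k-1})^n$ of $n$-tuples of lines which span $\CC^k$. This variety is
smooth but in general not compact, and duality is lost: the Hilbert series of $R_{3,2}$ is
$1 + 3q + 2q^2$.

Rhoades and Wilson \cite{RW1} recovered duality by adding anticommuting variables.
{\em Superspace} is the algebra
$\Omega_n = \QQ[x_1, \dots, x_n] \otimes \wedge\{\theta_1, \dots, \theta_n\}$. It is bigraded
by $x$-degree and $\theta$-degree, it carries the diagonal action of $S_n$, and it acts on
itself by differentiation. Let $\varepsilon_n = \sum_{w \in S_n} \mathrm{sign}(w) \, w$. The
{\em superspace Vandermonde} is
\begin{equation*}
\delta_{n,k} = \varepsilon_n \cdot \left( x_1^{k-1} \cdots x_{n-k}^{k-1} \,
x_{n-k+1}^{k-1} x_{n-k+2}^{k-2} \cdots x_n^0 \, \theta_1 \cdots \theta_{n-k} \right),
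\end{equation*}
and the {\em duality module} is the ring $\WW_{n,k} = \Omega_n/\ann \, \delta_{n,k}$.
Rhoades and Wilson established the following properties by algebraic and combinatorial
methods \cite{RW1, RW2}.
\begin{itemize}
\item The part of $\WW_{n,k}$ of $\theta$-degree zero is $\QQ \otimes R_{n,k}$.
\item Multiplication into the top bidegree of $\WW_{n,k}$ is a perfect pairing.
\item The ring $\WW_{n,k}$ has a monomial basis indexed by ordered set superpartitions, and
these objects govern its bigraded Frobenius series.
\end{itemize}
For example, if rows record $\theta$-degree and columns record $x$-degree, the dimensions of
the pieces of $\WW_{3,2}$ are
\begin{equation}
\label{small-table}
\begin{pmatrix} 1 & 3 & 2 \\ 2 & 3 & 1 \end{pmatrix}.
\end{equation}
The first row comes from $X_{3,2}$, and the whole array is symmetric under a half turn.
Rhoades and Wilson asked for the geometry behind this symmetry. We formulate their question
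as follows.

\begin{problem}
\label{main-problem}
Find a compact enlargement of $X_{n,k}$ whose cohomology ring is $\WW_{n,k}$, so that the
duality of $\WW_{n,k}$ becomes Poincar\'e duality.
\end{problem}

The geometric results we know of concern only $\theta$-degree zero. Besides $X_{n,k}$ there
is the $\Delta$-Springer variety of Griffin, Levinson, and Woo \cite{GLW}, which also has
cohomology $R_{n,k}$ and is compact but in general singular. The equivariant cohomology of
these two spaces is computed in \cite{CMR} and \cite{Chou}. The ring $\WW_{n,k}$ should not
be confused with the superspace coinvariant ring studied in \cite{MRW, BCJLR}, which is a
different quotient of $\Omega_n$.

To solve Problem~\ref{main-problem}, we attach an angle to each line of a configuration.
For a line $\ell \subseteq \CC^k$ let $\pi_{\ell}$ be the orthogonal projection onto $\ell$,
and for $\tau \in \CC$ put
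\begin{equation}
r(\ell, \tau) = I + (\tau - 1) \pi_{\ell}.
\end{equation}
If $\tau$ lies on the unit circle $S^1$, this is the unitary reflection which multiplies
$\ell$ by $\tau$ and fixes $\ell^{\perp}$. We allow $\tau = 1$.

\begin{defn}
\label{main-definition}
For positive integers $k \leq n$, let
\begin{equation*}
M_{n,k} = \{ ((\ell_1, \tau_1), \dots, (\ell_n, \tau_n)) \in (\PP^{k-1} \times S^1)^n \,:\,
r(\ell_n, \tau_n) \cdots r(\ell_1, \tau_1) = -I \}.
\end{equation*}
\end{defn}

The lines in a point of $M_{n,k}$ must span $\CC^k$, because a vector orthogonal to all of
them is fixed by the product. We obtain the following results.
\begin{itemize}
\item The space $M_{n,k}$ is a closed connected orientable manifold with torsion-free
cohomology, and $H^{\bullet}(M_{n,k}; \QQ) = \WW_{n,k}$ as rings. Here $x_i$ is the first
Chern class of $\ell_i^*$ and $\theta_i \in H^1$ is the class of the angle $\tau_i$. We also
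present the cohomology over $\ZZ$ (Theorem~\ref{cohomology-of-m}).
\item The braid group acts on $M_{n,k}$ by Hurwitz moves, and this induces the action of
$S_n$ on $\WW_{n,k}$ (Theorem~\ref{equivariance}).
\item Forgetting the angles gives a map $M_{n,k} \to X_{n,k}$. It has a section up to
homotopy and induces the inclusion of $R_{n,k}$ as $\theta$-degree zero
(Corollary~\ref{retract}).
\item The configurations with $r(\ell_n, 0) \cdots r(\ell_1, 0) = 0$ form a copy of the
$\Delta$-Springer variety inside $X_{n,k}$, and this inclusion is a homotopy equivalence
(Theorem~\ref{springer-theorem}). This explains why the two known models of $R_{n,k}$ have
the same cohomology.
\end{itemize}
All of this is proved for the larger family $\WW_{n,k,s}$ of \cite{RW1, RW2}. We do not prove
the unimodality conjecture made in those papers; see Section~\ref{Closing}.

Our method comes from \cite{PR}. There the product $(\PP^{k-1})^n$ is given a nonstandard
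paving, in which the cell containing $\ell_i$ is measured against the earlier lines
$\ell_1, \dots, \ell_{i-1}$. The spanning locus is a union of cells, so its cohomology is a
quotient of that of the product. We decompose $(\PP^{k-1} \times S^1)^n$ in the same spirit,
replacing the span of the earlier lines by the space moved by the product of the earlier
reflections. Unlike a span, this space can shrink. The pieces also have both odd and even
dimensions, so parity no longer forces the exact sequences to split; an exact count does so
instead. We use two further ideas from the literature: Miller's filtration of a Stiefel
manifold \cite{Miller}, and the effect of a reflection on a moved space, as studied by Brady
and Watt \cite{BW}.

Here is the plan of the paper.
{\bf Section~\ref{Background}} collects algebraic and topological background.
{\bf Section~\ref{Manifold}} shows that our spaces are manifolds.
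{\bf Section~\ref{Stratification}} builds the decomposition of $(\PP^{k-1} \times S^1)^n$,
and {\bf Section~\ref{Cohomology}} uses it to present the cohomology.
{\bf Section~\ref{Variation}} treats products of projections and $\Delta$-Springer varieties.
{\bf Section~\ref{Closing}} contains remarks and problems.

\section{Background}
\label{Background}

Throughout, $s \leq k \leq n$ are positive integers. We set $V = \CC^k$, with Hermitian form
$\langle \cdot, \cdot \rangle$ linear in the first argument. We let $E \subseteq V$ be the
span of the first $s$ coordinate vectors and $\iota: E \to V$ the inclusion. The subscript
$s$ is dropped when $s = k$. Cohomology has integer coefficients unless stated otherwise.

\subsection{Spanning configurations}
Let $\Words_{n,k,s}$ be the set of length $n$ words in $\{1, \dots, k\}$ which contain each
of $1, \dots, s$. Let $X_{n,k,s} \subseteq (\PP^{k-1})^n$ be the set of tuples of lines whose
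sum projects onto $E$. Equivalently, no nonzero vector of $E$ is orthogonal to all of the
lines.

\begin{theorem}
\label{pr-theorem}
(Pawlowski--Rhoades \cite{PR}) The ring $H^{\bullet}(X_{n,k,s})$ is a free $\ZZ$-module of
rank $|\Words_{n,k,s}|$. With $x_i = c_1(\ell_i^*)$, it equals
\begin{equation*}
R_{n,k,s} = \ZZ[x_1, \dots, x_n]/\langle x_1^k, \dots, x_n^k, e_n, \dots, e_{n-s+1} \rangle.
\end{equation*}
\end{theorem}

\subsection{Superspace}
For $f, g \in \Omega_n$, define $f \odot g$ by letting $x_i$ act as $\partial/\partial x_i$
and $\theta_i$ act as the odd derivation $\partial/\partial \theta_i$. This makes $\Omega_n$
an $S_n$-equivariant left module over itself. We write $\ann \, g = \{ f : f \odot g = 0 \}$
and set
\begin{equation}
\label{vandermonde}
\delta_{n,k,s} = \varepsilon_n \cdot \left( x_1^{k-1} \cdots x_{n-s}^{k-1} \,
x_{n-s+1}^{s-1} x_{n-s+2}^{s-2} \cdots x_n^0 \, \theta_1 \cdots \theta_{n-s} \right),
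\qquad \WW_{n,k,s} = \Omega_n/\ann \, \delta_{n,k,s}.
\end{equation}

\subsection{Unitary groups}
\label{unitary}
Let $\RRR = \PP^{k-1} \times S^1$. Let $x$ be the first Chern class of the dual tautological
bundle and let $\theta$ generate $H^1(S^1)$. By the K\"unneth formula,
\begin{equation}
H^{\bullet}(\RRR^n) = \left( \ZZ[x_1, \dots, x_n] \otimes
\wedge\{\theta_1, \dots, \theta_n\} \right)/\langle x_1^k, \dots, x_n^k \rangle.
\end{equation}
Let $\St$ be the Stiefel manifold of linear isometries $E \to V$. It is closed and orientable
of dimension $s(2k-s)$. We need two classical facts; see \cite{Borel} and \cite[Ch.~IV]{SE}.
\begin{itemize}
\item The ring $H^{\bullet}(U(k))$ is an exterior algebra on primitive classes
$y_j \in H^{2j-1}$ for $1 \leq j \leq k$. Their signs can be chosen so that the map
$r: \RRR \to U(k)$ satisfies $r^* y_j = x^{j-1} \theta$.
\item The map $U(k) \to \St$, $g \mapsto g \iota$, identifies $H^{\bullet}(\St)$ with the
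subalgebra generated by $y_{k-s+1}, \dots, y_k$.
\end{itemize}

\subsection{Compact supports}
\label{compact}
All spaces in this paper are locally compact and semialgebraic. Fix a field $\KK$. If $Z$ is
a locally closed subset of a closed oriented manifold $A$ of dimension $d$, put
\begin{equation*}
P(Z) = \sum_i \dim H_c^{d-i}(Z; \KK) \, t^i.
\end{equation*}
When $Z$ is open, this is its Poincar\'e polynomial. We compare polynomials coefficient by
coefficient and abbreviate $[m] = 1 + t^2 + \cdots + t^{2(m-1)}$. The following properties
are standard.
\begin{enumerate}
\item If $Z' \subseteq Z$ is closed, then $P(Z) \leq P(Z') + P(Z - Z')$. Equality holds
exactly when the connecting maps in the long exact sequence for $H_c^{\bullet}$ vanish.
\item Suppose $Z' \subseteq A \times A'$ is a fiber bundle over $Z \subseteq A$ with fiber
$Q \subseteq A'$ and connected structure group. Then $P(Z') \leq P(Z) P(Q)$, by the Leray
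spectral sequence.
\item The subset $\PP^{a-1} - \PP^{b-1}$ of $\PP^{k-1}$ has $P = t^{2(k-a)} [a-b]$. A point of
$S^1$ has $P = t$, and its complement has $P = 1$.
\end{enumerate}

The next lemma will take the place of the parity argument for complex pavings.

\begin{lemma}
\label{counting-lemma}
Let $A$ be a closed oriented manifold, partitioned as $Z_0 \sqcup \cdots \sqcup Z_s$ so that
each $Z_0 \cup \cdots \cup Z_j$ is closed. Suppose $P(Z_j) \leq \mu_j$ for polynomials
$\mu_j$ with $\mu_0 + \cdots + \mu_s = P(A)$. Then $P(Z_j) = \mu_j$ for all $j$, and the
restriction maps from $H^{\bullet}(A; \KK)$ to $H^{\bullet}(Z_0; \KK)$ and to
$H^{\bullet}(Z_s; \KK)$ are surjective.
\end{lemma}

\begin{proof}
For $i = 0$ and for $i = s$, property (1) gives
\begin{equation*}
P(A) \leq P(Z_i) + P(A - Z_i) \leq \sum_j P(Z_j) \leq \sum_j \mu_j = P(A).
\end{equation*}
Hence equality holds throughout, and the connecting maps of both decompositions vanish. For
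the compact set $Z_0$ this gives the desired surjectivity. For the open set $Z_s$ it says that
$H_c^{\bullet}(Z_s; \KK) \to H^{\bullet}(A; \KK)$ is injective. By Poincar\'e duality, this
map is the transpose of restriction.
\end{proof}

\section{The manifolds $M_{n,k,s}$}
\label{Manifold}

For $m \geq 0$, define the product map
\begin{equation}
\Phi_m: \RRR^m \to \St, \qquad
((\ell_1, \tau_1), \dots, (\ell_m, \tau_m)) \mapsto
r(\ell_m, \tau_m) \cdots r(\ell_1, \tau_1) \, \iota.
\end{equation}
For $u \in \St$ write $\rk(u)$ for the rank of the linear map $u - \iota: E \to V$, and let
$\St^{\circ}$ be the open set where $\rk(u) = s$.

\begin{defn}
We set $M_{n,k,s} = \Phi_n^{-1}(-\iota)$ and $\UUU = \Phi_n^{-1}(\St^{\circ})$.
\end{defn}

When $s = k$ this agrees with Definition~\ref{main-definition}. The open set $\UUU$ is our
analog of the spanning locus, and we begin by showing that it has the homotopy type of
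$M_{n,k,s}$. The first lemma is the Cayley transform used in \cite{Miller}.

\begin{lemma}
\label{cayley}
The manifold $\St^{\circ}$ is diffeomorphic to a real vector space.
\end{lemma}

\begin{proof}
Write $u \in \St$ as a pair of maps $u': E \to E$ and $u'': E \to E^{\perp}$. If $u'v = v$
then $u''v = 0$, since $u$ preserves lengths. So $u \in \St^{\circ}$ exactly when $1 - u'$ is
invertible. Put $C = (1-u')^{-1}$ and $D = u''C$. Since $u'C = C - 1$, the condition
$u^* u = 1$ is equivalent to
\begin{equation*}
C + C^* = 1 + D^* D.
\end{equation*}
Any solution $C$ has positive definite Hermitian part and so is invertible. Hence every
solution $(C,D)$ comes from a unique $u \in \St^{\circ}$, and the solutions are freely
parametrized by $D$ and the skew-Hermitian part of $C$.
\end{proof}

\begin{lemma}
\label{submersion}
The map $\Phi_n$ is a submersion at every point of $\UUU$.
\end{lemma}

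\begin{proof}
Fix a point of $\UUU$. Put $r_i = r(\ell_i, \tau_i)$, $g_i = r_i \cdots r_1$, and $g_0 = I$.
Let $\ell'_i = g_{i-1}^{-1} \ell_i$, and let $L$ be the sum of the lines $\ell'_i$ for which
$\tau_i \neq 1$. A vector $v \in L^{\perp}$ satisfies $g_i v = g_{i-1} v$ for all $i$, so
$g_n v = v$. Since our point lies in $\UUU$, we have $L^{\perp} \cap E = 0$. That is,
$L + E^{\perp} = V$.

Identify the tangent space of $U(k)$ at $g_n$ with the space $\uu(V)$ of skew-Hermitian maps
by left translation, and give it the inner product $\mathrm{tr}(AB^*)$. For a subspace
$N \subseteq V$, let $\uu(N)$ consist of the skew-Hermitian maps which vanish on $N^{\perp}$.
The differential of $U(k) \to \St$ has kernel $\uu(E^{\perp})$.

Varying the $i^{th}$ factor produces the tangent vectors
$g_{i-1}^{-1} (r_i^{-1} dr_i) g_{i-1}$. Suppose $\tau_i \neq 1$, and use block matrices for
$V = \ell_i \oplus \ell_i^{\perp}$. Varying $\tau_i$ makes $r_i^{-1} dr_i$ run over
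$\uu(\ell_i)$. Varying $\ell_i$ gives the matrices $r_i^{-1} B r_i - B$ with $B \in \uu(V)$,
and these are all of the off-diagonal skew-Hermitian matrices. So the $i^{th}$ factor
contributes the orthogonal complement of $\uu({\ell'_i}^{\perp})$.

Now let $A \in \uu(V)$ be orthogonal to all of these contributions and to $\uu(E^{\perp})$.
Then $A$ vanishes on $L$, so the form $\langle Av, w \rangle$ vanishes when either argument
lies in $L$. It also vanishes when both arguments lie in $E^{\perp}$. As $L + E^{\perp} = V$,
we conclude that $A = 0$.
\end{proof}

\begin{proposition}
\label{manifold-proposition}
The space $M_{n,k,s}$ is a nonempty closed orientable submanifold of $\RRR^n$ of dimension
$(n-s)(2k-1) + s(s-1)$. The inclusion $M_{n,k,s} \subseteq \UUU$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
To get a point of $M_{n,k,s}$, take the first $s$ coordinate lines with $\tau_i = -1$ and set
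the remaining $\tau_i$ equal to $1$. The map $\Phi_n: \UUU \to \St^{\circ}$ is proper, because
$\RRR^n$ is compact, and it is a submersion by Lemma~\ref{submersion}. By Ehresmann's theorem
and Lemma~\ref{cayley} it is a trivial bundle over a vector space. Its fiber over $-\iota$ is
$M_{n,k,s}$, which is therefore orientable of dimension $n(2k-1) - s(2k-s)$.
\end{proof}

The spanning locus itself occurs as a slice of $\UUU$.

\begin{lemma}
\label{slice}
Forgetting the $\tau_i$ defines a map $p: \UUU \to X_{n,k,s}$. If $\tau \in S^1$ satisfies
$0 < |\tau - 1| \leq 1/n$, then setting every $\tau_i$ equal to $\tau$ defines a section of $p$.
\end{lemma}

\begin{proof}
A vector of $E$ orthogonal to every $\ell_i$ is fixed by the product of the reflections, so
$p$ takes values in $X_{n,k,s}$.

For the second claim, take a point of $X_{n,k,s}$ and suppose that $v \in E$ is fixed by
$r(\ell_n, \tau) \cdots r(\ell_1, \tau)$. Put $v_0 = v$, $v_i = r(\ell_i, \tau) v_{i-1}$, and
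$w_i = \pi_{\ell_i} v_{i-1}$. Then $v_i = v + (\tau - 1)(w_1 + \cdots + w_i)$, so $v_n = v$
gives $\sum_i w_i = 0$. Summing the equations $|w_i|^2 = \langle v_{i-1}, w_i \rangle$ yields
\begin{equation*}
\sum_i |w_i|^2 = (\tau - 1) \sum_{h < i} \langle w_h, w_i \rangle.
\end{equation*}
The right side has absolute value at most $\frac{n-1}{2n} \sum_i |w_i|^2$, so every $w_i$ is
zero. Thus $v$ is orthogonal to every $\ell_i$, and $v = 0$.
\end{proof}

\section{A decomposition of $\RRR^n$}
\label{Stratification}

We process the reflections one at a time, keeping track of the rank of the partial product.
For $u \in \St$ with $\rk(u) = j$, define the {\em fixed space} and the {\em moved space}
\begin{equation*}
F = \ker(u - \iota) \subseteq E, \qquad W = \mathrm{im}(u - \iota) \subseteq V.
\end{equation*}
For $f \in F$ and $v \in E$ we have
$\langle uv - v, f \rangle = \langle uv, uf \rangle - \langle v, f \rangle = 0$. This gives a
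flag $W \subseteq F^{\perp} \subseteq V$ with dimensions $j \leq k-s+j \leq k$.

\begin{lemma}
\label{rank-change}
Let $\rk(u) = j$. For each line $\ell \subseteq W$ there is a number $\tau_0 \in S^1$,
depending continuously on $(u, \ell)$, such that the rank of $r(\ell, \tau) u$ is given by the
following table. The last column is the polynomial $P$ of the indicated subset of $\RRR$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c | l | c | l}
type & condition on $(\ell, \tau)$ & $\rk(r(\ell,\tau) u)$ & $P$ \\ \hline
$1$ & $\ell \subseteq W$, \ $\tau = \tau_0$ & $j-1$ & $t^{2(k-j)+1} [j]$ \\
$2$ & $\ell \subseteq W$, \ $\tau \neq \tau_0$ & $j$ & $t^{2(k-j)} [j]$ \\
$3$ & $\ell \subseteq F^{\perp}$, \ $\ell \not\subseteq W$ & $j$ & $(1+t) \, t^{2(s-j)} [k-s]$ \\
$4$ & $\ell \not\subseteq F^{\perp}$, \ $\tau = 1$ & $j$ & $t \, [s-j]$ \\
$5$ & $\ell \not\subseteq F^{\perp}$, \ $\tau \neq 1$ & $j+1$ & $[s-j]$
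\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Let $F'$ be the fixed space of $r(\ell, \tau) u$. A vector $v \in E$ lies in $F'$ exactly when
$uv = r(\ell, \tau)^{-1} v$, that is, when
\begin{equation}
\label{fixed-equation}
(u - \iota) v = (\tau^{-1} - 1) \pi_{\ell} v.
\end{equation}
The left side lies in $W$ and the right side lies in $\ell$.

If $\ell \not\subseteq W$, both sides must vanish. So $F' = F$ when $\tau = 1$, and
$F' = F \cap \ell^{\perp}$ when $\tau \neq 1$. This gives the ranks for types 3, 4, and 5.

Suppose $\ell \subseteq W$. Up to scaling there is a unique $v_0 \in E \cap F^{\perp}$ such
that $w = (u - \iota) v_0$ spans $\ell$. Since $\ell \subseteq F^{\perp}$,
Equation~\eqref{fixed-equation} shows that $F \subseteq F' \subseteq F \oplus \CC v_0$. Put
$c = \langle v_0, w \rangle$. From $|v_0 + w| = |v_0|$ we get $|w|^2 = -(c + \bar{c})$, so
$c \neq 0$. The vector $v_0$ satisfies \eqref{fixed-equation} exactly when
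$(\tau^{-1} - 1) c = |w|^2$, which means that $\tau$ equals
\begin{equation*}
\tau_0 = - c/\bar{c}.
\end{equation*}
This number lies on $S^1$ and is independent of the scaling of $v_0$. It varies continuously
with $(u, \ell)$ as long as the rank of $u$ is $j$. This gives the ranks for types 1 and 2.

The last column follows from property (3) of Section~\ref{compact}. For types 1 and 2, first
replace the coordinate $\tau$ by $\tau/\tau_0$.
\end{proof}

It matters that for $\ell \subseteq W$ the circle is cut at $\tau_0$ alone, and not also at
$1$. With this choice the last column of the table sums to $(1+t)[k] = P(\RRR)$, so nothing is
overcounted.

Let $a_j$, $b_j$, and $c_j$ be the sums of the entries in the last column for which the new
rank is $j+1$, $j$, and $j-1$, respectively. Thus $a_s = c_0 = 0$. Define polynomials
$\mu_{m,j}(t)$ for $0 \leq j \leq s$ by $\mu_{0,0} = 1$, $\mu_{0,j} = 0$ for $j > 0$, and
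\begin{equation}
\label{motzkin}
\mu_{m+1,j} = a_{j-1} \, \mu_{m,j-1} + b_j \, \mu_{m,j} + c_{j+1} \, \mu_{m,j+1},
\end{equation}
where terms with an index outside $\{0, \dots, s\}$ are omitted. In other words, $\mu_{m,j}$
is a weighted count of Motzkin paths of length $m$ ending at height $j$.

\begin{example}
\label{small-example}
Let $n = 3$ and $k = s = 2$. A path from height $0$ to height $2$ has two up steps and one
level step. We have $a_0 = [2]$ and $a_1 = 1$, while $b_0 = t[2]$, $b_1 = t + t^2$, and
$b_2 = [2]$. Hence
\begin{equation*}
\mu_{3,2} = a_0 a_1 (b_0 + b_1 + b_2) = 1 + 2t + 3t^2 + 3t^3 + 2t^4 + t^5.
\end{equation*}
This agrees with \eqref{small-table} when $x_i$ has degree $2$ and $\theta_i$ has degree $1$.
\end{example}

\begin{lemma}
\label{path-count}
We have $\sum_j \mu_{m,j} = ((1+t)[k])^m$ and $\mu_{n,s}(1) = 2^{n-s} |\Words_{n,k,s}|$.
\end{lemma}

\begin{proof}
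The first claim holds because $a_j + b_j + c_j = (1+t)[k]$. At $t = 1$ we have $a_j = s-j$,
$b_j = 2k-s$, and $c_j = j$. So $\mu_{m,j}(1)$ counts the length $m$ words in
$\{1, \dots, 2k\}$ in which exactly $j$ of the letters $1, \dots, s$ occur an odd number of
times. Averaging over the $2^s$ ways to attach signs to these letters gives
\begin{equation*}
\mu_{n,s}(1) = 2^{-s} \sum_{i=0}^s (-1)^i \binom{s}{i} (2k - 2i)^n = 2^{n-s} |\Words_{n,k,s}|,
\end{equation*}
where the last step is inclusion-exclusion.
\end{proof}

\begin{proposition}
\label{surjectivity}
Over any field $\KK$, the set $\UUU$ has Poincar\'e polynomial $\mu_{n,s}(t)$, and the
restriction map $H^{\bullet}(\RRR^n; \KK) \to H^{\bullet}(\UUU; \KK)$ is surjective.
\end{proposition}

\begin{proof}
Let $Z_{m,j} \subseteq \RRR^m$ be the set on which $\Phi_m$ takes a value of rank $j$. Each
union $Z_{m,0} \cup \cdots \cup Z_{m,j}$ is closed, and $Z_{n,s} = \UUU$. By
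Lemmas~\ref{counting-lemma} and \ref{path-count}, it is enough to prove that
$P(Z_{m,j}) \leq \mu_{m,j}$. We use induction on $m$, the case $m = 0$ being clear.

Over $Z_{m,j}$ the subspaces $W \subseteq F^{\perp}$ attached to $\Phi_m$ form complex vector
bundles. Partition $Z_{m,j} \times \RRR$ into five pieces $Z_{m,j}^1, \dots, Z_{m,j}^5$
according to the type of the last factor in Lemma~\ref{rank-change}. Using the coordinate
$\tau/\tau_0$ for types 1 and 2, each piece is a fiber bundle over $Z_{m,j}$ with the connected
structure group $U(j) \times U(k-s) \times U(s-j)$. By property (2) of Section~\ref{compact},
the polynomial $P(Z_{m,j}^h)$ is at most $\mu_{m,j}$ times the $h^{th}$ entry in the last
column of the table.

For each $h$, the union $Z_{m,j}^1 \cup \cdots \cup Z_{m,j}^h$ is closed in
$Z_{m,j} \times \RRR$. So if we order all of the pieces lexicographically by $(j,h)$, every
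initial union is closed in $\RRR^{m+1}$. By Lemma~\ref{rank-change}, each $Z_{m+1,j}$ is a
union of pieces, and it inherits a closed filtration from this order. Property (1) now gives
\begin{equation*}
P(Z_{m+1,j}) \leq a_{j-1} \, \mu_{m,j-1} + b_j \, \mu_{m,j} + c_{j+1} \, \mu_{m,j+1}
= \mu_{m+1,j}. \qedhere
\end{equation*}
\end{proof}

\section{The cohomology of $M_{n,k,s}$}
\label{Cohomology}

By Propositions~\ref{manifold-proposition} and \ref{surjectivity}, the cohomology of$M_{n,k,s}$ is a quotient of that of $\RRR^n$. To identify the quotient, set
\begin{equation}
\omega_j = x_1^{j-1} \theta_1 + \cdots + x_n^{j-1} \theta_n, \qquad
\omega = \omega_{k-s+1} \omega_{k-s+2} \cdots \omega_k.
\end{equation}
The element $\omega$ has both a geometric and an algebraic meaning.

\begin{lemma}
\label{fundamental-class}
The class in $H^{\bullet}(\RRR^n)$ Poincar\'e dual to $M_{n,k,s}$ is $\pm \omega$.
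\end{lemma}

\begin{proof}
Since $-\iota$ is a regular value, the class in question is the pullback under $\Phi_n$ of an
orientation class of $\St$. The map $\Phi_n$ is the composite of $\RRR^n \to U(k)^n$, the
product map $U(k)^n \to U(k)$, and $U(k) \to \St$. By Section~\ref{unitary}, the orientation
class pulls back to $\pm y_{k-s+1} \cdots y_k$ on $U(k)$. Each $y_j$ is primitive, so its
pullback to $\RRR^n$ is $\sum_i x_i^{j-1} \theta_i = \omega_j$.
\end{proof}

\begin{lemma}
\label{annihilator}
In $\Omega_n$ we have
$\ann \, \delta_{n,k,s} = \{ f : f \omega \in \langle x_1^k, \dots, x_n^k \rangle \}$.
\end{lemma}

\begin{proof}
Let $\nu = x_1^{k-1} \cdots x_n^{k-1} \theta_1 \cdots \theta_n$, so that
$\ann \, \nu = \langle x_1^k, \dots, x_n^k \rangle$. Since
$(f \omega) \odot \nu = f \odot (\omega \odot \nu)$, it suffices to show that
$\omega \odot \nu$ is a nonzero multiple of $\delta_{n,k,s}$.

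The term $x_i^{j-1} \theta_i$ of $\omega_j$ removes $\theta_i$ and lowers the exponent of $x_i$
from $k-1$ to $k-j$. Hence the terms of $\omega \odot \nu$ correspond to the ways of assigning
distinct indices $i$ to $j = k-s+1, \dots, k$. Different assignments give different monomials,
so $\omega \odot \nu \neq 0$. Up to sign, all of these monomials lie in the $S_n$-orbit of the
monomial in \eqref{vandermonde}. Applying $\varepsilon_n$ to any of them therefore gives
$\pm \delta_{n,k,s}$. Finally, $\omega$ is invariant and $\nu$ is alternating, so
$\omega \odot \nu = \frac{1}{n!} \varepsilon_n \cdot (\omega \odot \nu)$ is a multiple of
$\delta_{n,k,s}$.
\end{proof}

We can now solve Problem~\ref{main-problem}.

\begin{theorem}
\label{cohomology-of-m}
Let $s \leq k \leq n$ be positive integers and write $M = M_{n,k,s}$.
\begin{enumerate}
\item The space $M$ is a closed connected orientable manifold of dimension
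$(n-s)(2k-1) + s(s-1)$. Its cohomology is a free $\ZZ$-module of rank
$2^{n-s} |\Words_{n,k,s}|$, with Poincar\'e polynomial $\mu_{n,s}(t)$.
\item Restriction from $\RRR^n$ induces an isomorphism of graded rings
\begin{equation*}
H^{\bullet}(M) \cong H^{\bullet}(\RRR^n)/\{ f : f \omega = 0 \}.
\end{equation*}
\item We have $H^{\bullet}(M; \QQ) = \WW_{n,k,s}$. The piece of $\WW_{n,k,s}$ of bidegree
$(i,j)$ lies in $H^{2i+j}$, and the part of $\theta$-degree at least $j$ is the $j^{th}$ power
of the ideal generated by $H^1(M; \QQ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Propositions~\ref{manifold-proposition} and \ref{surjectivity}, the manifold $M$ has
Poincar\'e polynomial $\mu_{n,s}(t)$ over every field. Its integral cohomology is finitely
generated, so it must be free. The rank is given by Lemma~\ref{path-count}. Surjectivity of
restriction in degree zero shows that $M$ is connected.

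(2) The cokernel of $H^{\bullet}(\RRR^n) \to H^{\bullet}(M)$ is finitely generated. Both groups
are free, so by Proposition~\ref{surjectivity} the cokernel vanishes modulo every prime. It is
therefore zero.

Let $f \in H^{\bullet}(\RRR^n)$. By Poincar\'e duality on $M$ and the surjectivity just proved,
$f$ restricts to zero exactly when $\int_M gf = 0$ for all $g \in H^{\bullet}(\RRR^n)$. By
Lemma~\ref{fundamental-class}, this says that $\int_{\RRR^n} g f \omega = 0$ for all $g$. By
Poincar\'e duality on $\RRR^n$, this holds exactly when $f \omega = 0$.

(3) The first assertion follows from (2) and Lemma~\ref{annihilator}. The others hold because
$x_i \in H^2$, while the classes $\theta_i$ span $H^1(M; \QQ)$.
\end{proof}

The two extreme cases are familiar. The manifold $M_{n,1}$ is the $(n-1)$-dimensional torus
$\{ \tau_1 \cdots \tau_n = -1 \}$. The manifold $M_{n,n}$ contains the tuples of mutually
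orthogonal lines with all $\tau_i = -1$. These form a copy of $\Fl(n)$, which has the same
dimension as the connected manifold $M_{n,n}$. So $M_{n,n} = \Fl(n)$, and
Theorem~\ref{cohomology-of-m} reduces to Borel's presentation.

Permuting the factors of $\RRR^n$ does not preserve $M_{n,k,s}$, because reflections do not
commute. We use Hurwitz moves instead. For $1 \leq i \leq n-1$, let $\beta_i$ be the
diffeomorphism of $\RRR^n$ which acts on positions $i$ and $i+1$ by
\begin{equation}
((\ell_i, \tau_i), (\ell_{i+1}, \tau_{i+1})) \mapsto
((r_i^{-1} \ell_{i+1}, \tau_{i+1}), (\ell_i, \tau_i)),
\qquad \text{where } r_i = r(\ell_i, \tau_i).
\end{equation}
As usual for Hurwitz moves, the $\beta_i$ satisfy the braid relations.

\begin{theorem}
\label{equivariance}
The maps $\beta_i$ preserve $M_{n,k,s}$. The resulting action of the braid group on
$H^{\bullet}(M_{n,k,s}; \QQ) = \WW_{n,k,s}$ factors through the diagonal action of $S_n$.
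\end{theorem}

\begin{proof}
The move $\beta_i$ replaces the product $r_{i+1} r_i$ by $r_i \, (r_i^{-1} r_{i+1} r_i)$, so it
preserves $\Phi_n$. On cohomology it interchanges $\theta_i$ and $\theta_{i+1}$. The family of
unitary maps $r_i^{-1}$ is an isomorphism between the line bundles $\ell_{i+1}$ and
$r_i^{-1} \ell_{i+1}$, so $\beta_i^*$ also interchanges $x_i$ and $x_{i+1}$. It fixes the
remaining generators.
\end{proof}

By Lemma~\ref{fundamental-class}, integration over $M_{n,k,s}$ is
$f \mapsto \pm \int_{\RRR^n} f \omega$. This functional is supported in the single bidegree
\begin{equation*}
\left( (n-s)(k-1) + \binom{s}{2}, \; n-s \right),
\end{equation*}
and $S_n$ acts on it by the sign character. So the bigraded duality of \cite{RW1} is exactly
the Poincar\'e duality of $M_{n,k,s}$. We also obtain a geometric and integral form of their
description of $\theta$-degree zero.

\begin{corollary}
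\label{retract}
The map $M_{n,k,s} \to X_{n,k,s}$ which forgets the angles has a section up to homotopy. It
identifies $R_{n,k,s}$ with the subring of $H^{\bullet}(M_{n,k,s})$ generated by
$x_1, \dots, x_n$.
\end{corollary}

\begin{proof}
The section comes from Lemma~\ref{slice} and Proposition~\ref{manifold-proposition}. So the
induced map on cohomology is injective, and Theorem~\ref{pr-theorem} describes its image.
\end{proof}

\section{A variation: products of projections}
\label{Variation}

At $\tau = 0$ the matrix $r(\ell, \tau)$ becomes the orthogonal projection
$\pi_{\ell}^{\perp}$ onto $\ell^{\perp}$. Consider the compact set
\begin{equation}
Y'_{n,k,s} = \{ (\ell_1, \dots, \ell_n) \in (\PP^{k-1})^n \,:\,
\pi_{\ell_n}^{\perp} \cdots \pi_{\ell_1}^{\perp} E = 0 \}.
\end{equation}
A vector orthogonal to every $\ell_i$ is fixed by this product, so
$Y'_{n,k,s} \subseteq X_{n,k,s}$.

We compare this set with a $\Delta$-Springer variety. Let $N$ be a nilpotent operator with $s$
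Jordan blocks of size $n-s+1$ and $k-s$ Jordan blocks of size $n-s$. The variety
$Y_{n,(1^s),k}$ of \cite{GLW} consists of the flags $V_1 \subset \cdots \subset V_n$ of
$N$-stable subspaces with $\dim V_i = i$ and $\mathrm{im}(N^{n-s}) \subseteq V_n$. The next
lemma uses the standard factorization of polynomial loops into linear factors; compare
\cite[Ch.~8]{PS} and the use made of it for Springer fibers in \cite{CK}.

\begin{lemma}
\label{homeomorphism}
There is a homeomorphism $Y'_{n,k,s} \to Y_{n,(1^s),k}$ under which the line bundle $\ell_i$
corresponds to $V_i/V_{i-1}$.
\end{lemma}

\begin{proof}
Give the polynomial space $V[z]$ the Hermitian form for which the subspaces $z^i V$ are
mutually orthogonal copies of $V$. Let $N f = (f(z) - f(0))/z$; this operator is adjoint to
multiplication by $z$. On the subspace $\{ f : N^{n-s} f \in E \}$ it has the required Jordan
type, and the image of $N^{n-s}$ is $E$. Any $n$-dimensional $N$-stable subspace
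$V_n \supseteq E$ of $V[z]$ lies in this subspace, because $N$ is nilpotent on the
$(n-s)$-dimensional space $V_n/E$. So $Y_{n,(1^s),k}$ is the space of flags of $N$-stable
subspaces of $V[z]$ with $E \subseteq V_n$.

For a line $\ell$, the operator $b_{\ell} = \pi_{\ell}^{\perp} + z \pi_{\ell}$ is an isometric
embedding of $V[z]$ which commutes with $z$, and $V[z] = \ell \oplus b_{\ell} V[z]$
orthogonally. Given $(\ell_1, \dots, \ell_n)$, put $B_i = b_{\ell_1} \cdots b_{\ell_i}$ and
\begin{equation*}
V_i = (B_i V[z])^{\perp} = \ell_1 \oplus B_1 \ell_2 \oplus \cdots \oplus B_{i-1} \ell_i.
\end{equation*}
This subspace is $N$-stable, because $B_i V[z]$ is stable under $z$. The map $B_{i-1}$
identifies $\ell_i$ with $V_i/V_{i-1}$.

Every flag of $N$-stable subspaces with $\dim V_i = i$ arises from a unique tuple of lines.
Indeed, suppose $\ell_1, \dots, \ell_{i-1}$ have been found. The intersection
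$V_i \cap B_{i-1} V[z]$ is spanned by a vector $B_{i-1} f$. By nilpotence
$N V_i \subseteq V_{i-1}$, so $B_{i-1} f$ is orthogonal to $z B_{i-1} V[z]$. Hence $f$ is a
constant, and it spans the only possible $\ell_i$. We have obtained a continuous bijection from
the compact space $(\PP^{k-1})^n$ onto the Hausdorff space of such flags. It is therefore a
homeomorphism.

Finally, $E \subseteq V_n$ exactly when $E$ is orthogonal to the constant terms of $B_n V[z]$.
These form the image of $\pi_{\ell_1}^{\perp} \cdots \pi_{\ell_n}^{\perp}$. Taking adjoints gives
the condition defining $Y'_{n,k,s}$.
\end{proof}

\begin{lemma}
\label{simply-connected}
The spaces $X_{n,k,s}$ and $Y'_{n,k,s}$ are connected and simply connected.
\end{lemma}

\begin{proof}
The complement of $X_{n,k,s}$ in $(\PP^{k-1})^n$ is a subvariety of complex codimension at
least $n-s+1$. This settles the case $n > s$. If $n = s$, then $k = n$ and $X_{n,n}$ is homotopy
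equivalent to $\Fl(n)$.

For a subspace $F \subseteq V$, let $Y_m(F)$ be the set of $m$-tuples of lines with
$\pi_{\ell_m}^{\perp} \cdots \pi_{\ell_1}^{\perp} F = 0$. It is empty if $\dim F > m$. We show by
induction on $m$ that otherwise it is nonempty, connected, and simply connected. The case
$m = 0$ is clear. The map $Y_m(F) \to \PP^{k-1}$ which records $\ell_1$ has fibers
$Y_{m-1}(\pi_{\ell_1}^{\perp} F)$. Its image is $\PP(F)$ if $\dim F = m$, and is $\PP^{k-1}$ if
$\dim F < m$. The source is compact, and the image and the nonempty fibers are connected, so
$Y_m(F)$ is connected. By Smale's theorem \cite{Smale}, a semialgebraic surjection of compact
connected semialgebraic sets whose fibers are connected and simply connected induces an
isomorphism on fundamental groups. So $Y_m(F)$ is simply connected.
\end{proof}

\begin{theorem}
\label{springer-theorem}
The inclusion $Y'_{n,k,s} \subseteq X_{n,k,s}$ is a homotopy equivalence. Consequently, the
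$\Delta$-Springer variety $Y_{n,(1^s),k}$ is homotopy equivalent to $X_{n,k,s}$, by a map which
pulls $\ell_i$ back to $V_i/V_{i-1}$.
\end{theorem}

\begin{proof}
We repeat the argument of Proposition~\ref{surjectivity} over a field $\KK$. Let
$Z_{m,j} \subseteq (\PP^{k-1})^m$ be the set on which
$F = \pi_{\ell_m}^{\perp} \cdots \pi_{\ell_1}^{\perp} E$ has dimension $j$. The unions
$Z_{m,0} \cup \cdots \cup Z_{m,j}$ are closed, and $Z_{n,0} = Y'_{n,k,s}$.

Adding a line $\ell \subseteq F$ lowers $j$ by one, and these lines form a closed set with
$P = t^{2(k-j)} [j]$. Adding any other line preserves $j$, and these lines have $P = [k-j]$. The
two polynomials sum to $[k]$. So Lemma~\ref{counting-lemma} applies, with $\mu_j$ the weighted
count of paths of length $n$ from height $s$ to height $j$.

At $t = 1$ the two weights are $j$ and $k-j$. Reading $j$ as the number of letters among
$1, \dots, s$ which a word has not yet used, we see that $\mu_0(1) = |\Words_{n,k,s}|$. Thus
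$H^{\bullet}(Y'_{n,k,s}; \KK)$ has dimension $|\Words_{n,k,s}|$, and restriction from
$(\PP^{k-1})^n$ maps onto it.

This restriction factors through $H^{\bullet}(X_{n,k,s}; \KK)$, which has the same dimension by
Theorem~\ref{pr-theorem}. So the inclusion is a cohomology isomorphism over every field, and
hence an integral homology isomorphism. Now apply Lemma~\ref{simply-connected} and Whitehead's
theorem. The last assertion follows from Lemma~\ref{homeomorphism}.
\end{proof}

\section{Closing remarks}
\label{Closing}

\subsection{Torus fixed points}
The diagonal torus of $U(k)$ acts on $M_{n,k,s}$ by moving the lines. At a fixed point, $\ell_i$
is the $w_i^{th}$ coordinate line for some word $w$, and $\prod_{w_i = j} \tau_i = -1$ for
$1 \leq j \leq s$. So the fixed set is a disjoint union of $(n-s)$-dimensional tori indexed by
$\Words_{n,k,s}$. Its total Betti number is $2^{n-s} |\Words_{n,k,s}|$, the same as that of
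$M_{n,k,s}$. Thus the ordered set superpartitions of \cite{RW2}, in which each of $n-k$
nonminimal letters may be barred, count a basis for the cohomology of the fixed set of $M_{n,k}$.

\subsection{Unimodality}
Rhoades and Wilson conjectured that arrays such as \eqref{small-table} have unimodal rows and
columns. Our results do not prove this. The Hard Lefschetz theorem does not apply directly: when
$n-s$ is odd, the manifold $M_{n,k,s}$ has odd dimension, so it cannot be K\"ahler.

\begin{problem}
Find a structure on $M_{n,k,s}$ which implies the unimodality conjecture.
\end{problem}

\subsection{Other Vandermondes}
In \cite{RW1}, the repeated exponent $k-1$ in \eqref{vandermonde} is allowed to be an arbitrary
sequence of length $n-s$. We have treated the constant sequences with $k \geq s$, which are the
ones related to spanning configurations.

\begin{problem}
Determine which of the other superspace Vandermondes define cohomology rings of closed manifolds.
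\end{problem}

\end{document}
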